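\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{{\boldsymbol A}}
\newcommand{\B}{{\boldsymbol B}}
\newcommand{\R}{{\boldsymbol R}}
\newcommand{\W}{{\boldsymbol W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gap}{\textit{Gap}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GF}{GF}

\title{\bf Separating OR and SUM Circuits\\ with Signed Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Find, G\"o\"os, J\"arvisalo, Kaski, Koivisto, and Korhonen showed that a boolean $n$ by $n$ matrix can have OR-circuits of size $O(n)$ while its SUM-circuits need size $\Omega(n^{3/2}/\log^2 n)$. We give a simpler proof, which also yields a stronger bound.
\begin{enumerate}[label=(\arabic*),noitemsep]
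\item We show that a random depth-3 OR-circuit of size $O(n)$ gives a matrix of SUM-complexity $\Omega(n^2/\log^4 n)$. The proof uses no tensor products, ranks, or circuit compression. It consists of a one-paragraph counting lemma, an expectation, and a union bound.
\item With one further union bound, we improve this to $\Omega(n^2/\log^2 n)$, which is within a logarithmic factor of the maximum possible.
\end{enumerate}
\end{abstract}

\section{Introduction}

How much cheaper does a linear map $x\mapsto Ax$ become if a circuit may count the same variable several times at no penalty? To study this question one fixes a boolean matrix $A$ and compares circuits made of $\lor$-gates with circuits made of $+$-gates.

\paragraph{Algebraic perspective}
Both kinds of circuit compute the forms $y_i=\sum_j a_{ij}x_j$. A $\lor$-circuit works in the boolean semiring and a $+$-circuit works in the non-negative integers. Addition modulo 2 gives a third model, the $\oplus$-circuits.

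\paragraph{Combinatorial perspective}
The \emph{support} $\supp(g)$ of a gate $g$ is the set of all $j$ such that $x_j$ has a path to $g$. In a $\lor$- or $+$-circuit for $A$, output $i$ has support $A_i:=\{j:a_{ij}=1\}$. A $+$-circuit has exactly $a_{ij}$ paths from $x_j$ to $y_i$, so each of its gates takes a \emph{disjoint} union of the supports of its children. We use no other property of $+$-circuits.

\paragraph{Relative complexity}
Let $C_\lor(A)$, $C_+(A)$, and $C_\oplus(A)$ be the least number of wires needed in the three models, with fan-in and depth unrestricted. Write $\gap_{+/\lor}(n)$ for the largest ratio $C_+(A)/C_\lor(A)$ over boolean $n\times n$ matrices. The main separation of Find et al.~\cite[Theorem~1]{find} is
\begin{equation}\label{eq:old}
\gap_{+/\lor}(n)=\Omega(n^{1/2}/\log^2 n),
\end{equation}
witnessed by matrices with $C_\lor(A)=O(n)$. They conjectured that the true order is $n^{1-o(1)}$.

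\subsection{Our results}

Section~\ref{sec:main} proves the following theorem, which implies both \eqref{eq:old} and the conjecture just mentioned.

\begin{theorem}\label{thm:main}
For all large $n$ there is a boolean $n\times n$ matrix $A$ with $C_\lor(A)=O(n)$ and $C_+(A)=\Omega(n^2/\log^4 n)$. Hence $\gap_{+/\lor}(n)=\Omega(n/\log^4 n)$.
\end{theorem}

The earlier proof uses the tensor product of a random matrix with $\bar I$, the complement of the identity. It has four ingredients:
\begin{enumerate}[label=(\roman*),noitemsep]
\item bounds on the rectangle cover and partition numbers of $\bar I$;
\item Lupanov's compression technique, to make the $\lor$-circuit linear in size;
\item a direct sum theorem, proved by extracting a rectangle partition from the circuit for each 1-entry of the random matrix and then double counting twice;
\item a union bound over submatrices.
\end{enumerate}
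We dispense with (i) and (ii), replace (iii) by the short Lemma~\ref{lem:weights}, and keep a version of (iv). The only outside result we need is Hoeffding's inequality. The direct sum theorem is bypassed, and we do not reprove it.

Section~\ref{sec:uniform}, which is not needed for Theorem~\ref{thm:main}, saves two logarithms. Following~\cite{find}, call a random boolean matrix \emph{$\ell$-uniform} if each of its $\ell\times\ell$ submatrices is uniformly distributed.

\begin{theorem}\label{thm:sharp}
For all large $n$ there is a boolean $n\times n$ matrix $A$ with $C_\lor(A)=O(n)$ and $C_+(A)=\Omega(n^2/\log^2 n)$. Moreover, there are $n^{\Omega(1)}$-uniform matrices $\B$ with $C_\oplus(\B)=O(n)$.
\end{theorem}

The second sentence is Theorem~2 of~\cite{find}. Here it comes from the same construction as the first, without linear-time encodable codes, although with a smaller exponent in the uniformity.

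\subsection{Notation}

For a real matrix $W=(w_{ij})$ let $W(I,J):=\sum_{i\in I,\,j\in J}w_{ij}$, omitting braces around singletons. For boolean $A$ let $\langle W,A\rangle:=\sum_i W(i,A_i)$, and let $|A|$ be the number of 1-entries. Gates with nothing to add are left out of a circuit, so an all-0 row costs no wires. Boldface marks random variables, and $[n]=\{1,\dots,n\}$.

Hoeffding's inequality~\cite{hoeffding} is used in the following form. If $\boldsymbol X$ is a sum of $N$ independent fair bits and $\delta>0$, then
\begin{equation}\label{eq:hoeffding}
\Pr\bigl[\boldsymbol X>(\tfrac12+\delta)N\bigr]\le e^{-2\delta^2N}.
\end{equation}

\section{Related work}

\paragraph{Upper bounds}
By a theorem of Lupanov, every $n\times n$ matrix has $+$-circuits of size $O(n^2/\log n)$, and consequently $\gap_{+/\lor}(n)=O(n/\log n)$; see~\cite{find,js}. Theorem~\ref{thm:sharp} comes within a factor $O(\log n)$ of both bounds.

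\paragraph{Lower bounds}
A matrix is \emph{$k$-free} if it has no all-1 submatrix of size $(k+1)\times(k+1)$. Building on Nechiporuk~\cite{nechiporuk}, Mehlhorn~\cite{mehlhorn} and Pippenger~\cite{pippenger} showed that such a matrix has $C_\lor(A)\ge |A|/k^2$. Our Lemma~\ref{lem:weights} is their counting argument with signed weights in place of cardinalities. The tensor product method is covered in the survey of Jukna and Sergeev~\cite{js}, and a fractional version for $\lor$-circuits is due to Chistikov et al.~\cite{chistikov}. We know of no earlier improvement to \eqref{eq:old}.

\paragraph{The construction}
The closest construction is Sergeev's~\cite{sergeev}. He indexes rows and columns by pairs and places a 1 wherever the corresponding $2\times2$ submatrix of a smaller matrix is non-zero. He notes that the result has a linear-size depth-3 $\lor$-circuit, and he chooses the smaller matrix so that the \emph{complement} of the result is hard for $\lor$-circuits. We use a random, bipartite form of his matrix and show that the matrix \emph{itself} is hard for $+$-circuits. Our way of finding independent entries in it is standard in tabulation hashing~\cite{pt}. The product $P^\top\R P$ over $\GF(2)$ in Section~\ref{sec:uniform} is from~\cite{find}; we take $P$ to be a random low-density parity-check matrix in the manner of Gallager~\cite{gallager}.

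\paragraph{Discrepancy}
Testing rectangles against signed weights is the discrepancy method of communication complexity~\cite{kn}. Arguments of this kind have separated overlapping from disjoint unions in knowledge compilation~\cite{sauerhoff,bova,lineages}. They have also given lower bounds for monotone circuits computing polynomials~\cite{srinivasan,cdgm}.

\section{$+/\lor$-Separation}\label{sec:main}

\paragraph{Our approach}
Each entry of our matrix is the OR of four random bits. We give an entry positive weight if these bits have odd parity and negative weight otherwise. The OR excludes the even pattern $0000$, so a typical row of the matrix has total weight $\Omega(n)$. On the other hand, any one set of columns has large weight in only a few rows. A $+$-circuit accumulates weight by addition, so it needs many gates for each row and can share few of them.

\subsection{Upper bound for $\lor$-circuits}

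Let $m:=\lceil\sqrt n\,\rceil$. Identify $[n]$ with a set of $n$ distinct pairs $i=(i_1,i_2)\in[m]^2$. Draw four independent, uniformly random boolean $m\times m$ matrices $\R^{pq}$, where $p,q\in\{1,2\}$, and define $n\times n$ matrices $\A$ and $\B$ by
\[
\boldsymbol a_{ij}:=\bigvee_{p,q}\R^{pq}[i_p,j_q],
\qquad
\boldsymbol b_{ij}:=\bigoplus_{p,q}\R^{pq}[i_p,j_q].
\]
The matrix $\A$ is computed by the three layers
\[
f_{q,s}=\bigvee_{j:\ j_q=s}x_j,
\qquad
g_{p,r}=\bigvee_{q,s:\ \R^{pq}[r,s]=1}f_{q,s},
\qquad
y_i=g_{1,i_1}\lor g_{2,i_2},
\]
where $r,s\in[m]$. Thus every outcome has $C_\lor(\A)\le 2n+4m^2+2n=O(n)$.

\subsection{Lower bound for $+$-circuits}

\begin{lemma}\label{lem:weights}
Let $A$ be a boolean $n\times n$ matrix, let $W$ be a real $n\times n$ matrix with entries at most $1$, and let $k\ge1$. Suppose that for every $S\subseteq[n]$, at most $k$ rows $i$ satisfy $W(i,S)>k$. Then
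\[
\langle W,A\rangle\le k^2\,C_+(A)+kn.
\]
\end{lemma}

\begin{proof}
Take a smallest $+$-circuit for $A$. Call a gate $g$ \emph{$i$-heavy} if $W(i,\supp(g))>k$; input gates are never $i$-heavy. Let $h_i$ be the number of wires entering $i$-heavy gates. Each gate is $i$-heavy for at most $k$ values of $i$, so $\sum_i h_i\le k\,C_+(A)$. Now start from output $i$ and keep replacing an $i$-heavy gate by its children. The supports of the current gates always partition $A_i$. No wire is followed twice, since an input has at most one path to the output. So we end with at most $h_i+1$ gates, none of them $i$-heavy, and therefore $W(i,A_i)\le k(h_i+1)$. Summing over $i$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\W$ by $\boldsymbol w_{ij}:=\boldsymbol b_{ij}-0.52$, and let $t:=\lceil 5000\ln n\rceil$.

\medskip\noindent
\emph{Step 1: $\A$ has large expected weight.}
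Since $\boldsymbol b_{ij}=1$ implies $\boldsymbol a_{ij}=1$,
\[
\E\langle\W,\A\rangle=\E|\B|-0.52\,\E|\A|
=\Bigl(\frac12-0.52\cdot\frac{15}{16}\Bigr)n^2=\frac{n^2}{80}.
\]

\noindent
\emph{Step 2: Spread submatrices have no positive weight.}
Call a set of $t$ pairs \emph{spread} if its first coordinates are all distinct or its second coordinates are all distinct. Let $I$ be spread in coordinate $p$ and $J$ in coordinate $q$. The $t^2$ entries of $\B$ in $I\times J$ read distinct bits of $\R^{pq}$, so they are independent fair bits, even after the other three matrices are fixed. By \eqref{eq:hoeffding},
\[
\Pr[\W(I,J)>0]\le e^{-t^2/1250}\le n^{-4t}.
\]
There are at most $n^{2t}$ choices of $(I,J)$, so the probability that some choice has positive weight is at most $n^{-2t}$. As $\langle\W,\A\rangle\le n^2$ always, these outcomes contribute at most $1$ to the expectation in Step~1. For large $n$ we can therefore fix an outcome $A,W$ with
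\begin{equation}\label{eq:good}
\langle W,A\rangle\ge n^2/100
\qquad\text{and}\qquad
W(I,J)\le0\ \text{ for all spread } I,J.
\end{equation}

\noindent
\emph{Step 3: Lemma~\ref{lem:weights} applies with $k=t^2$.}
A set of more than $t^2$ pairs takes more than $t$ values in some coordinate, so it contains a spread set. Suppose that for some $S$, more than $t^2$ rows $i$ have $W(i,S)>t^2$. Choose a spread set $I$ of such rows. Then $\sum_{j\in S}W(I,j)>t^3$. Each term is at most $t$, so more than $t^2$ columns $j$ have $W(I,j)>0$. Choose a spread set $J$ of such columns. Then $W(I,J)>0$, contradicting \eqref{eq:good}.

\medskip\noindent
The lemma now gives $n^2/100\le t^4\,C_+(A)+t^2n$, and so $C_+(A)=\Omega(n^2/\log^4n)$.
\end{proof}

\begin{remark}
The last layer of our $\lor$-circuit shows why Lemma~\ref{lem:weights} needs disjointness. In row $i$, the supports of $g_{1,i_1}$ and $g_{2,i_2}$ each have expected weight $-0.015n$, yet their union has expected weight $+0.0125n$. The union of two disjoint sets of negative weight would again have negative weight.
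\end{remark}

\section{A sharper bound from $\ell$-uniform matrices}\label{sec:uniform}

Passing to spread sets forced us to take $k=t^2$. If we use random quintuples in place of pairs, every small submatrix of $\B$ is uniform and $k=t$ suffices. Keep $m=\lceil\sqrt n\,\rceil$ and let $\ell:=\lfloor n^{1/11}\rfloor$.

\begin{lemma}\label{lem:ldpc}
For large $n$ there is a boolean $5m\times n$ matrix $P$, with five $1$s in each column, in which every $\ell$ columns are linearly independent over $\GF(2)$.
\end{lemma}

\begin{proof}
Divide the rows into five blocks of size $m$. Independently for each column and block, put a 1 in a uniformly random position. If $s\le\ell$ given columns sum to zero, then in each block at least $s/2$ of them repeat the position of an earlier one. For one block this has probability at most $2^s(s/m)^{s/2}\le(4\ell/m)^{s/2}$. Hence some dependency occurs with probability at most $\sum_{s\ge1}\bigl(n(4\ell/m)^{5/2}\bigr)^s$. This is $o(1)$, because $n(4\ell/m)^{5/2}\le32n^{-1/44}$.
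\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\R$ be a uniformly random boolean $5m\times5m$ matrix. Let $\A$ and $\B$ be the product $P^\top\R P$, evaluated over the boolean semiring and over $\GF(2)$, respectively. Using one layer per factor shows that $C_\lor(\A)$ and $C_\oplus(\B)$ are at most $10n+25m^2=O(n)$.

For $|I|=|J|=\ell$, the column submatrices $P_I$ and $P_J$ have left inverses over $\GF(2)$. So the linear map $R\mapsto P_I^\top RP_J$ is onto, and it sends $\R$ to a uniform $\ell\times\ell$ matrix. Thus $\B$ is $\ell$-uniform.

For the lower bound, set $\delta:=2^{-27}$, $\boldsymbol w_{ij}:=\boldsymbol b_{ij}-\frac12-\delta$, and $t:=\lceil2\delta^{-2}\ln n\rceil$. For large $n$ we have $t\le\ell$. The entries $\boldsymbol a_{ij}$ and $\boldsymbol b_{ij}$ are the OR and the parity of the same 25 independent fair bits, so
\[
\E\langle\W,\A\rangle=\bigl(\tfrac12-(\tfrac12+\delta)(1-4\delta)\bigr)n^2\ge\delta n^2.
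\]
By \eqref{eq:hoeffding}, each $t\times t$ submatrix of $\W$ has positive weight with probability at most $n^{-4t}$. As in Step~2, we can fix an outcome with $\langle W,A\rangle\ge\delta n^2/2$ and $W(I,J)\le0$ whenever $|I|=|J|=t$.

Suppose that $t$ rows, forming a set $I$, all have $W(i,S)>t$. Then $\sum_{j\in S}W(I,j)>t^2$, so more than $t$ columns have $W(I,j)>0$. Any $t$ of these columns give a contradiction. Hence Lemma~\ref{lem:weights} applies with $k=t$, and $C_+(A)\ge(\delta n^2/2-tn)/t^2=\Omega(n^2/\log^2n)$.
\end{proof}

\begin{remark}
In the outcome just fixed, $B$ is $t$-free and $|B|\ge\langle W,A\rangle\ge\delta n^2/2$. The Mehlhorn--Pippenger bound gives $C_\lor(B)=\Omega(n^2/\log^2n)$, which recovers the $\lor/\oplus$-separation of~\cite[Corollary~3]{find}.
\end{remark}

\begin{remark}
Under the strong exponential time hypothesis, Find et al.\ ruled out algorithms that rewrite a $\lor$-circuit of size $s$ as an equivalent $+$-circuit in time $O(s^{2-\epsilon})$, for any constant $\epsilon>0$. They observed that a gap of $n^{1-o(1)}$ would rule out fast rewriting because of the length of the output alone. By Theorem~\ref{thm:main}, the hypothesis can thus be dropped for $+$-circuits. Our method gives no lower bounds for $\oplus$-circuits.
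\end{remark}

\end{document}
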